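\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[a4paper,vmargin={3.5cm,3.5cm},hmargin={2.5cm,2.5cm}]{geometry}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\Z}{\mathbb{Z}}

\title{\bf Every contractible cellular fake surface \\ has an embedded disk}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Fake surfaces are the two-dimensional polyhedra with generic singularities, and the stable Andrews--Curtis conjecture can be phrased entirely in terms of the contractible ones.
Fagan, Qiu and Wang conjectured that every contractible cellular fake surface has an embedded disk, meaning a $2$-cell attached along a simple closed curve, and they verified this for surfaces with at most five vertices.
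We prove the conjecture for any number of vertices, assuming only that the first integral homology vanishes.
The first step is combinatorial: by cutting the singular graph where disks touch themselves and examining the trees that appear, we show that a surface with $t$ vertices has at most $t+1$ disks that are not embedded.
A counterexample would attain this bound, and in the second step a matrix-tree expansion shows that this is incompatible with vanishing homology.
Explicit families show that the bound is optimal, that rational homology does not suffice, and that the embedded disk may be unique.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Contractible polyhedra with generic singularities}

A fake surface is a compact polyhedron that looks locally like a soap film: three sheets may meet along an edge, four such edges may meet at a vertex, and no other singularities occur.
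It is called cellular if these singularities cut it into cells, in which case the $2$-cells are called disks and the number of vertices is called the complexity.
Little is lost by restricting to such polyhedra.
Every compact connected $3$-manifold with boundary collapses onto a cellular fake surface \cite{Casler}, and every finite connected $2$-complex can be turned into one by a $3$-deformation, that is, by expansions and collapses of dimension at most three \cite{Wright,Matveev}.

The contractible fake surfaces, of which Bing's house with two rooms is the best known, are tied to several central problems of low-dimensional topology.
The stable Andrews--Curtis conjecture amounts to the statement that each of them can be $3$-deformed to a point.
Zeeman's conjecture for those that embed in a $3$-manifold is equivalent to the Poincar\'e conjecture \cite{GR}, while for the others it is equivalent to the stable Andrews--Curtis conjecture \cite{Matveev}.
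Moreover, the question whether triangulated $3$-spheres are exponentially many is equivalent to the same question for the cellular fake surfaces that are spines of the $3$-ball \cite{DP}.

The classification of acyclic fake surfaces was started by Ikeda \cite{Ikeda}.
Fagan, Qiu and Wang \cite{FQW} completed it by computer up to complexity four, finding $2$, $17$, $238$ and $4618$ cellular examples of complexity $1$, $2$, $3$ and $4$, and they obtained a partial classification in complexity five.
In a companion paper \cite{FQW2} they proposed to approach the stable Andrews--Curtis conjecture by induction on the complexity.
A disk attached along a simple closed curve is a natural place to modify a surface, since it can be shrunk to a point without changing the homotopy type.
Such a disk is called \emph{embedded}, and the \emph{embedded disk conjecture} of \cite{FQW} asserts that every contractible cellular fake surface has one.
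It is established there up to complexity five, and we are not aware of any result beyond that range.

\subsection{Obstacles in large complexity}

Three features of the problem limit the arguments that can be used.
\begin{enumerate}[label={(O\arabic*)}]
\item\label{item:short} \textbf{Short disks need not be embedded.}
A contractible surface of complexity $t$ has $t+1$ disks of total boundary length $6t$, so some disk has length at most five.
However, a disk of length two can already touch itself.
We will see contractible surfaces of arbitrarily large complexity in which all but two disks have length at most four, while only one disk is embedded.
\item\label{item:torsion} \textbf{The statement is sensitive to torsion.}
Attaching two disks to a bouquet of two circles along the words $xy$ and $x^2y^{-2}$ gives a cellular fake surface without embedded disks.
It has the rational homology of a point, its first homology being $\Z/4\Z$.
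Hence no argument that uses only the Euler characteristic or the Betti numbers can succeed.
\item\label{item:spine} \textbf{There need not be an ambient $3$-manifold.}
Of the $4618$ surfaces of complexity four mentioned above, only $128$ are spines \cite{FQW}.
The tools available for triangulations of the $3$-sphere, such as normal surface theory, do not apply to the others.
\end{enumerate}

\subsection{Strategy}

For each disk that is not embedded we select one place where it touches itself, which we call its mark.
The marks are then used in two different ways.
\begin{enumerate}[label={(S\arabic*)}]
\item\label{item:cut} Cutting the singular graph at the marks breaks it into pieces.
The number of marks can exceed the complexity only if some of these pieces are trees, and inside a tree the boundaries of the disks have very little freedom.
This bounds the number of marks, with no assumption on the surface, as required by \ref{item:spine}.
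\item\label{item:det} Each mark also determines a linear form on the cycles of the singular graph.
If the surface is acyclic, the boundaries of the disks form a basis of the cycles, and the determinants of these forms can be computed both from the graph and from the disks.
Comparing the two computations detects the torsion in \ref{item:torsion}.
\end{enumerate}

\emph{Together, \ref{item:cut} and \ref{item:det} prove the embedded disk conjecture in every complexity, without computer assistance.}

\section{Setting and main results}

\subsection{Corners, strands and disks}\label{sec:setting}

A \emph{fake surface} is a compact connected polyhedron in which the link of every point is homeomorphic to a circle, a theta graph or the complete graph $K_4$.
Points of the last type are its \emph{vertices}.
It is \emph{cellular} if the points of the second type form disjoint open intervals, the \emph{edges}, and those of the first type form disjoint open $2$-cells, the \emph{disks}.
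Cellular fake surfaces are also known as special polyhedra \cite{Matveev}.
The vertices and edges of a cellular fake surface $F$ form its \emph{singular graph} $G$, a connected $4$-regular graph in which loops and multiple edges are allowed.
If $F$ has $t\geq 1$ vertices and $f$ disks, then it has $2t$ edges and
\begin{equation}\label{eq:euler}
\chi(F)=f-t.
\end{equation}

We will work with the following combinatorial description.
A \emph{corner} at a vertex $v$ is an unordered pair of distinct half-edges at $v$.
There are six corners at $v$, and two of them are \emph{opposite} if they are disjoint.
When the half-edges are labeled $1,2,3,4$ we write $12$ for the corner $\{1,2\}$, and so on.
Along each edge run three \emph{strands}, one for each sheet.
At either end of the edge, the strands are in bijection with the three corners containing that half-edge.
Following strands and corners alternately produces closed walks in $G$, which are the boundaries of the disks, and every strand and every corner belongs to exactly one disk.
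Conversely, given a connected $4$-regular graph and a family of closed non-backtracking walks that use every corner exactly once, attaching a disk along each walk yields a cellular fake surface.

A disk is \emph{embedded} if its attaching map is injective, and we call it \emph{pinched} otherwise.
Two strands of the same edge end in two different corners at the same vertex, so a disk is pinched if and only if it has at least two corners at some vertex.

\subsection{Dual triangulations}

Consider a triangulation of a closed connected $3$-manifold $M$, obtained by gluing the faces of $t$ tetrahedra in pairs.
The $2$-skeleton of the dual cell decomposition is a cellular fake surface $F$ with $t$ vertices and with $H_1(F;\Z)=H_1(M;\Z)$, see \cite{Matveev}.
Its disks correspond to the edges of the triangulation, and the six corners at a vertex to the six edges of a tetrahedron.
A disk is therefore embedded precisely when the tetrahedra met in going around the dual edge are all distinct.
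Since $\chi(M)=0$, a triangulation with $V$ vertices has $t+V$ edges.

\subsection{Existence of an embedded disk}

Our main result is the following.

\begin{theorem}\label{thm:main}
Every cellular fake surface $F$ with $H_1(F;\Z)=0$ has an embedded disk.
In particular, this holds for every contractible cellular fake surface.
\end{theorem}

The combinatorial part of the proof is a bound that holds regardless of the topology.

\begin{theorem}\label{thm:count}
A cellular fake surface with $t$ vertices has at most $t+1$ pinched disks.
If the boundary of some disk runs along an edge in both directions, then it has at most $t$ pinched disks.
\end{theorem}

Theorem~\ref{thm:count} is proved in Sec.~\ref{sec:count} and Theorem~\ref{thm:main} in Sec.~\ref{sec:homology}.
In terms of triangulations they have the following immediate consequence.

\begin{corollary}
A triangulation of a closed connected $3$-manifold with $V$ vertices has at least $V-1$ edges around which all tetrahedra are distinct.
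If the manifold is an integral homology sphere, there is such an edge even when $V=1$.
\end{corollary}

\subsection{Sharpness}

The following examples, constructed in Sec.~\ref{sec:examples}, substantiate \ref{item:short} and \ref{item:torsion}.

\begin{proposition}\label{prop:examples}
There exist cellular fake surfaces with $t$ vertices and $t+1$ disks of the following kinds:
\begin{enumerate}[label=(\roman*)]
\item for every $t\geq 1$, one with fundamental group $\Z/(t+3)\Z$ and no embedded disk;
\item for every odd $t\geq 3$, a contractible one with exactly one embedded disk.
\end{enumerate}
\end{proposition}

Thus the bound $t+1$ in Theorem~\ref{thm:count} is attained in every complexity, and Theorem~\ref{thm:main} cannot guarantee a second embedded disk.
Its conclusion also fails for cyclic first homology of any finite order at least four.
We do not decide whether it holds when the first homology has order two or three.
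Our argument gives no bound on the length of the embedded disk, and it does not by itself reduce the complexity of a contractible surface.

\section{Counting pinched disks}\label{sec:count}

\subsection{Marks}

A \emph{mark} for a disk $A$ is one of the following:
\begin{itemize}
\item a pair of strands of the same edge, both belonging to $A$;
\item a pair of opposite corners at the same vertex, both belonging to $A$.
\end{itemize}
The edge or vertex in question is the \emph{site} of the mark.
Two corners at a vertex that are not opposite share a half-edge, and so determine two strands of the same edge.
Hence a disk admits a mark if and only if it is pinched.

A \emph{marking} of a cellular fake surface consists of a set of disks together with exactly one mark for each of them.
An edge is the site of at most one mark, and a vertex of at most three.
We call a vertex \emph{single}, \emph{double} or \emph{triple} if it is the site of one, two or three marks.
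A loop of the singular graph is \emph{free} if neither the loop nor its vertex is the site of a mark.
Theorem~\ref{thm:count} will be deduced from the following statement, which is better suited to induction.

\begin{proposition}\label{prop:marking}
A marking of a cellular fake surface with $t$ vertices has $N\leq t+1$ marks.
If there is a free loop, then $N\leq t$.
\end{proposition}

\subsection{Cutting the singular graph}

In this subsection we consider a marking with at least one mark and without single vertices.

\paragraph{The cut graph.}
Cut $G$ at the midpoint of every marked edge, creating two leaves, and at every marked vertex, creating four leaves.
The result is a graph $G^\circ$, possibly disconnected, all of whose vertices have degree one or four.
Suppose that there are $k$ marked edges, $v_2$ double vertices and $v_3$ triple vertices.
Then $N=k+2v_2+3v_3$ and $\chi(G^\circ)=-t+k+3v_2+3v_3$, so that
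\begin{equation}\label{eq:trees}
N-t=\chi(G^\circ)-v_2\;\leq\;\#\{\text{components of $G^\circ$ that are trees}\}-v_2 .
\end{equation}

\paragraph{Arcs and their ends.}
The boundaries of the disks are cut along with $G$.
Those that meet a site fall apart into \emph{arcs}, which are non-backtracking walks in $G^\circ$ between leaves.
Three ends of arcs lie at each leaf.
We call such an end \emph{active} if it comes from one of the two strands or one of the two corners of a mark at that site, and \emph{passive} otherwise.
Of two opposite corners at a vertex, exactly one contains any given half-edge.
Hence a leaf of a marked edge or of a double vertex has two active ends and one passive end, whereas a leaf of a triple vertex has three active ends.

An arc is \emph{active} if both of its ends are.
The two ends of an arc belong to the same disk, and this disk has at most one mark.
Therefore \emph{the two ends of an active arc lie at the same site}.

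\begin{lemma}\label{lem:tree}
Let $T$ be a component of $G^\circ$ that is a tree and contains at most two leaves of each double vertex.
Then every site with a leaf in $T$ either has all its leaves in $T$, or is a double vertex with exactly two leaves in $T$.
\end{lemma}

\proof
Suppose first that $T$ has a vertex of degree four.
An arc in $T$ is the unique path between two distinct leaves.
This path passes through a corner, and a corner is used only once, so two given leaves are joined by at most one arc.
If the site $s$ has $j_s$ leaves in $T$, the number $I$ of active arcs in $T$ thus satisfies $2I\leq\sum_s j_s(j_s-1)$.

On the other hand, an arc that is not active has at least as many passive ends as active ones.
So $2I$ is at least the number of active ends in $T$ minus the number of passive ends.
A leaf of a triple vertex contributes $3$ to this difference, and any other leaf contributes $1$.
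Combining the two bounds gives
\[
\sum_{s\text{ edge or double vertex}} j_s(j_s-2)\;+\sum_{s\text{ triple vertex}} j_s(j_s-4)\;\geq\;0 .
\]
We have $j_s\leq 2$ in the first sum and $j_s\leq 4$ in the second.
All terms must therefore vanish, which is the claim.

Otherwise $T$ is a segment between two leaves, and it carries three arcs.
Each leaf has at least two active ends, so one of these arcs is active and both leaves belong to the same site.
This site cannot be an edge, since the segment starting at the midpoint of an edge runs into a vertex of $G$.
Hence $T$ is a loop at a marked vertex $v$, say with half-edges $1$ and $2$.
If $v$ were triple, the three strands of this loop would belong to three different disks.
The strand leaving the corner $12$ through the half-edge $1$ would then return to that same corner, and its disk would have only one corner, although it is marked.
So $v$ is double, as required.
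\qed

\begin{lemma}\label{lem:nosingle}
Proposition~\ref{prop:marking} holds for markings without single vertices.
\end{lemma}

\proof
Say that a double vertex is \emph{attached} to a tree of $G^\circ$ if at least two of its leaves lie in that tree.
It is attached to at most two trees.
Form an auxiliary graph whose nodes are the trees of $G^\circ$ and whose edges are the double vertices attached to two trees.
Let $\mathcal{C}$ be a connected component of this graph, with $c$ nodes.
It has at least $c-1$ edges, and no double vertex is attached both to a tree in $\mathcal{C}$ and to a tree outside $\mathcal{C}$.

If every such component has at least as many double vertices attached to it as it has trees, then $N\leq t$ by \eqref{eq:trees}.
Otherwise there is a component $\mathcal{C}$ to which exactly $c-1$ double vertices are attached.
These are all edges of $\mathcal{C}$, so each of them has two leaves in each of two trees of $\mathcal{C}$.
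Lemma~\ref{lem:tree} then applies to every tree of $\mathcal{C}$, and shows that a site with a leaf in one of these trees has all its leaves in trees of $\mathcal{C}$.
Since $G$ is connected, the trees of $\mathcal{C}$ make up all of $G^\circ$.
In this case \eqref{eq:trees} gives $N\leq t+1$, and there is no free loop, since such a loop would be a cycle of $G^\circ$.
\qed

\subsection{Removing single vertices}

The remaining markings are handled by deleting single vertices one at a time.
The operation is modeled on the removal of a tetrahedron from a layered triangulation \cite{JR}.
It may change the homology of the surface, which plays no role in this section.

\begin{proof}[Proof of Proposition~\ref{prop:marking}]
We use induction on the sum of $t$ and the number of marks at vertices.
By Lemma~\ref{lem:nosingle} we may assume that there is a single vertex $v$, carrying the mark of a disk $A$.

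If $A$ has a third corner at $v$, then it has two strands on an edge incident to $v$, and we move its mark there.
This leaves $N$ unchanged and does not affect a free loop, so the induction hypothesis applies.
We may thus assume that $A$ has exactly two corners at $v$.

If $t=1$, there is no free loop.
Any other marked disk has two strands on a loop, and hence at least three corners.
As there are six corners in all, $N\leq 2$.

Now let $t\geq 2$.
Label the half-edges at $v$ so that the boundary of $A$ enters through $1$, leaves through $2$, enters again through $3$ and leaves through $4$.
Delete $v$, and join the half-edge $1$ to $3$ and the half-edge $2$ to $4$.
The boundary of $A$ connects $2$ to $3$ and $4$ to $1$ without passing through $v$, so the result is a connected $4$-regular graph with $t-1$ vertices.

It remains to connect the strands across the two joints.
Those that passed through the corners $13$ and $24$ are connected as before.
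This leaves two loose ends at each half-edge $i$, namely an end $a_i$ coming from the corner $12$ or $34$, and an end $p_i$ coming from the corner $14$ or $23$.
What is left of the boundary of $A$ joins $a_1$ to $a_4$ and $a_2$ to $a_3$.
The ends $p_i$ are likewise joined in pairs, in one of three ways.
\begin{itemize}
\item The pairs are $p_1p_4$ and $p_2p_3$, so that the corners $14$ and $23$ belonged to different disks $P$ and $Q$.
We connect $p_1$ to $a_3$, $p_3$ to $a_1$, $p_2$ to $a_4$ and $p_4$ to $a_2$.
The boundaries of $P$ and $Q$ then close up separately, each using one half of the boundary of $A$.
\item The pairs are $p_1p_3$ and $p_2p_4$, so that both corners belonged to one disk.
The same connections now produce the single closed walk $p_1p_3a_1a_4p_2p_4a_2a_3$.
\item The pairs are $p_1p_2$ and $p_3p_4$, and again both corners belonged to one disk.
We connect $p_1$ to $p_3$, $p_2$ to $p_4$, $a_1$ to $a_3$ and $a_2$ to $a_4$.
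The boundary of that disk closes up into the single walk $p_1p_2p_4p_3$.
\end{itemize}
In each case we obtain a cellular fake surface.
Every old disk other than $A$ has all its strands, and all its corners away from $v$, in one new disk, and different old disks give different new disks.
All marks except that of $A$ are therefore inherited, and a free loop remains free.
Both $N$ and $t$ have decreased by one, and the induction hypothesis concludes the proof.
\end{proof}

\subsection{Edges traversed in both directions}

\begin{proof}[Proof of Theorem~\ref{thm:count}]
Choose a mark for each of the $N$ pinched disks.
Proposition~\ref{prop:marking} gives $N\leq t+1$.

Suppose now that a disk $A$ runs along an edge $e$ from left to right on a strand $s$ and from right to left on a strand $s'$.
Insert a new vertex in the middle of $e$ and attach a loop to it.
Call its half-edges $1$ (to the left), $2$ (to the right), and $3,4$ (the ends of the loop).
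The three strands of the loop are chosen to join the corners $13$, $34$, $23$ at the half-edge $3$ to the corners $34$, $14$, $24$ at the half-edge $4$, in this order.
Connect the left halves of $s$ and $s'$ to the corners $13$ and $14$, their right halves to the corners $23$ and $24$, and let the third strand of $e$ pass through the corner $12$.

In the resulting surface the left halves of $s$ and $s'$ are joined to each other by a walk going twice around the loop, and the right halves by a walk going once around it.
Because $s$ and $s'$ were traversed in opposite directions, this splits the boundary of $A$ into two closed walks.
One of them has two strands on the left half of $e$ and the other has two strands on the right half, and we mark the two new disks there.
The other disks keep their marks, none of which was on $e$.
We have produced a marking with $N+1$ marks and a free loop, on a surface with $t+1$ vertices.
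Proposition~\ref{prop:marking} gives $N+1\leq t+1$.
\end{proof}

\section{Homology of surfaces without embedded disks}\label{sec:homology}

\subsection{Flows}

A \emph{flow} on the singular graph $G$ is a $1$-cycle with integer coefficients.
The flows form a free abelian group $Z(G)$ of rank $t+1$.
For a half-edge $h$ at a vertex $v$, let $x_h$ be the linear form on $Z(G)$ that measures the flow into $v$ through $h$.
An \emph{edge form} is a form $\pm x_h$.
A \emph{splitting form} at $v$ is a form $x_h+x_{h'}$, where $h,h'$ are distinct half-edges at $v$.
The next lemma is a version of the classical unimodularity of flows.

\begin{lemma}\label{lem:onto}
Let $\varphi_1,\ldots,\varphi_k$ be linearly independent edge forms and splitting forms, with at most one splitting form at each vertex.
Then the map $(\varphi_1,\ldots,\varphi_k):Z(G)\to\Z^k$ is surjective.
\end{lemma}

\proof
For each splitting form $x_h+x_{h'}$ in the list, stretch its vertex into a new edge, with $h,h'$ at one end and the other two half-edges at the other end.
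This does not change the group of flows, and every $\varphi_i$ now measures the flow through some oriented edge $e_i$.
By independence the edges $e_i$ are distinct.
Removing them does not disconnect the graph, since the total flow across a cut is zero.
So each $e_i$ lies on a cycle that avoids the others, and these cycles are mapped to the standard basis of $\Z^k$.
\qed

\subsection{The form of a disk}

For the rest of this section we suppose, aiming for a contradiction, that $F$ is a cellular fake surface with $H_1(F;\Z)=0$ in which every disk is pinched.
Then $\chi(F)\geq 1$, so \eqref{eq:euler} and Theorem~\ref{thm:count} show that $F$ has exactly $t+1$ disks, and that \emph{no disk runs along an edge in both directions}.

Orient the disks.
Their $t+1$ boundaries generate $Z(G)$ and hence form a basis of it.
Every flow can thus be written uniquely as $\sum_A n_A\,\partial A$ with integers $n_A$, and we express linear forms in these coordinates.
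To each disk $A$ we associate a site and a form $r_A$ as follows.
\begin{itemize}
\item If $A$ has at least two strands on some edge, we choose such an edge as its site, and let $r_A$ be the flow through it in the direction of $A$.
If the third strand belongs to $A$ as well, then $r_A=3n_A$.
Otherwise
\begin{equation}\label{eq:edgeform}
r_A=2n_A\pm n_P,
\end{equation}
where $P\neq A$ is the disk of the third strand.
\item If $A$ has at most one strand on each edge, we choose as its site a vertex $v$ at which it has two corners.
These are opposite, and $A$ has no other corner at $v$.
Label the half-edges so that $A$ passes from $1$ to $2$ and from $3$ to $4$, and set $r_A=x_1+x_3$.
The corners $13$ and $24$ do not contribute to this form, so
\begin{equation}\label{eq:vertexform}
r_A=2n_A\pm n_P\pm n_Q,
\end{equation}
where $P,Q\neq A$ are the disks of the corners $14$ and $23$.
\end{itemize}
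By Lemma~\ref{lem:onto}, the nonzero form $r_A$ takes the value $1$.
This excludes $r_A=3n_A$, and it shows that $P\neq Q$ in \eqref{eq:vertexform}.
Note that reversing the orientation of a disk $A$ changes the signs of both $n_A$ and $r_A$.

\paragraph{Twins.}
Lemma~\ref{lem:onto} does not allow two splitting forms at the same vertex, so this situation has to be examined separately.
We call two disks \emph{twins} if their sites are the same vertex.

\begin{lemma}\label{lem:twins}
Let $A$ and $B$ be twins with site $v$, and use the notation of \eqref{eq:vertexform} for $A$.
Then $v$ is the site of no other disk, and the following holds.
\begin{enumerate}[label=(\roman*)]
\item For suitable orientations of $B$, $P$ and $Q$ we have
\begin{equation}\label{eq:twins}
\begin{aligned}
x_1&=n_A+n_B+n_P, &\qquad r_A&=x_1+x_3=2n_A+n_P+n_Q,\\
x_3&=n_A-n_B+n_Q, &\qquad r_B&=x_1-x_3=2n_B+n_P-n_Q.
\end{aligned}
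\end{equation}
\item Removing $v$ separates $G$ into two sides, the first containing the half-edges $1,4$ and the second the half-edges $2,3$.
Every disk other than $A$ and $B$ has all its strands on one side, with $P$ on the first side and $Q$ on the second.
\end{enumerate}
\end{lemma}

\proof
As $P\neq Q$, the opposite corners $14$ and $23$ do not belong to one disk.
So the corners of $B$ are $13$ and $24$, and no third disk has site $v$.
Orient $B$ so that it passes from $1$ to $3$.
If it also passed from $4$ to $2$, then $r_B=x_1+x_4=2n_B$ would not take the value $1$.
So it passes from $2$ to $4$, and $r_B=x_1+x_2$.
Orient $P$ from $1$ to $4$ and $Q$ from $3$ to $2$.
Reading off the six corners gives the stated expressions for $x_1$ and $x_3$, together with $x_4=-x_1$ and $x_2=-x_3$.
This proves (i).

A path avoiding $v$ from one of the half-edges $1,4$ to one of $2,3$ would close up to a flow with $x_1+x_4\neq 0$.
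Hence $v$ separates $G$ as claimed.
The four corners that connect the two sides belong to $A$ and $B$, which proves (ii).
\qed

\subsection{A matrix-tree expansion}

We record the forms $r_A$ in a directed graph, whose nodes are the disks and one extra node $\ast$.
Each disk $A$ has exactly two outgoing \emph{arrows}: they point to $P$ and $\ast$ in the case \eqref{eq:edgeform}, and to $P$ and $Q$ in the case \eqref{eq:vertexform}.
With the convention $n_\ast=0$, the arrows can be given signs $\sigma=\pm1$ such that
\begin{equation}\label{eq:arrows}
r_A=\sum_{\text{arrows }A\to C}\bigl(n_A-\sigma\, n_C\bigr).
\end{equation}
No arrow points from a disk to itself.
By Lemma~\ref{lem:twins}, twins have the same two targets, and neither is a target of the other.

For a set $S$ of disks, let $M_S$ be the square matrix of the coefficients of $n_C$ in $r_A$, for $A,C\in S$.
Its determinant does not depend on the orientations of the disks.
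Let $\mu(S)$ be the number of pairs of twins contained in $S$.
We say that $S$ is \emph{draining} if from every disk of $S$ one can follow arrows to a node outside $S$.
A \emph{selection} on $S$ is a choice of one of the two outgoing arrows at each disk of $S$.

The first part of the next lemma is an instance of the matrix-tree theorem with signs, see \cite{Chaiken,Forman}.
We include its short proof.

\begin{lemma}\label{lem:det}
Let $S$ be a nonempty set of disks.
\begin{enumerate}[label=(\roman*)]
\item Writing $\sigma(\gamma)$ for the product of the signs along a directed cycle $\gamma$, we have
\begin{equation}\label{eq:expansion}
\det M_S=\sum_{\text{selections on }S}\ \ \prod_{\text{cycles $\gamma$ of the selection}}\bigl(1-\sigma(\gamma)\bigr).
\end{equation}
\item If $S$ is draining, then $\det M_S\geq 2^{\mu(S)+1}$.
\end{enumerate}
\end{lemma}

\proof
Expand the determinant by linearity in each row, using \eqref{eq:arrows}.
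A selection contributes the determinant of a matrix with ones on the diagonal and at most one other entry $-\sigma$ in each row.
After reordering $S$ this matrix is block triangular, with a block of determinant $1-\sigma(\gamma)$ for each cycle $\gamma$ and a block $(1)$ for each remaining disk.
This proves (i).

All terms of \eqref{eq:expansion} are nonnegative, so $\det M_S$ is at least the number of selections without cycles.
By the same expansion, this number is the determinant of the matrix in which all signs $\sigma$ are replaced by $+1$.
In that matrix the rows of twins $A,B\in S$ differ by $2(n_B-n_A)$.
Subtracting row $A$ from row $B$, adding column $B$ to column $A$ and expanding along row $B$ shows that the determinant is twice that of the directed graph in which $A$ and $B$ are merged into one node, with one arrow to each of their two targets.

After merging all pairs of twins in $S$ we have gained a factor $2^{\mu(S)}$.
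The merged set is still draining, and each of its nodes has two outgoing arrows, neither pointing to the node itself.
It suffices to find two selections without cycles on this set.
One is obtained by choosing at each node an arrow that starts a shortest way out of the set.
Since this selection has no cycle, some node of the set receives none of its arrows.
Switching to the other arrow at that node cannot create a cycle, and gives a second one.
\qed

\subsection{Proof of the main theorem}

We use repeatedly the following \emph{maximum principle}, which is immediate from \eqref{eq:arrows}.
If real numbers $n_C$ satisfy $r_A=0$, and $|n_C|\leq|n_A|$ for both targets $C$ of $A$, then $|n_C|=|n_A|$ for both targets.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $S$ be a minimal nonempty set of disks such that all arrows from $S$ point to $S\cup\{\ast\}$.
By minimality, every disk of $S$ can be reached from every other by following arrows.
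The forms $r_A$ with $A\in S$ involve only the coordinates indexed by $S$.

\paragraph{The matrix $M_S$ is invertible.}
Suppose that it has a nonzero vector $n$ in its kernel.
By the maximum principle all entries of $n$ have the same absolute value, which we take to be $1$, and no arrow from $S$ points to $\ast$.
In particular $|S|\geq 2$.
The set $S$ contains no pair of twins, because in \eqref{eq:twins} the equation $r_A=0$ would force $n_P=n_Q$, while $r_B=0$ would force $n_P=-n_Q$.

Remove one disk from $S$ to get a nonempty draining set $S'$.
The rows of $M_S$ indexed by $S'$ form a matrix that has $\det M_{S'}$ as a maximal minor, and $\det M_{S'}\geq 2$ by Lemma~\ref{lem:det}.
By Cramer's rule the maximal minors of this matrix are, up to sign, proportional to the entries of $n$.
They are therefore all equal to $\pm\det M_{S'}$.
So the forms $r_A$ with $A\in S'$ are independent but do not map $Z(G)$ onto $\Z^{S'}$, contrary to Lemma~\ref{lem:onto}.

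\paragraph{The set $S$ contains a pair of twins.}
In the family $(r_A)_{A\in S}$, replace the two forms of each pair of twins in $S$ by the corresponding edge forms $x_1,x_3$ of \eqref{eq:twins}.
Each replacement divides the absolute value of the determinant by $2$.
Lemma~\ref{lem:onto} applies to the new family and shows that its determinant is $\pm1$.
As $\det M_S\geq 0$ by \eqref{eq:expansion}, we obtain
\begin{equation}\label{eq:value}
\det M_S=2^{\mu(S)}.
\end{equation}
By Lemma~\ref{lem:det}(ii) the set $S$ is not draining, so none of its arrows points to $\ast$.
Every selection on $S$ then has a cycle, and \eqref{eq:expansion} shows that $\det M_S$ is even.
Hence $\mu(S)\geq 1$.

\paragraph{Splitting at the twins.}
Fix twins $A,B\in S$, with the notation and orientations of Lemma~\ref{lem:twins}.
Let $S_1$ and $S_2$ consist of the disks of $S\setminus\{A,B\}$ on the first and second side.
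These sets contain $P$ and $Q$ respectively, and they are draining because $A$ can be reached from every disk of $S$.
The site of a disk in $S_i$ lies on side $i$, so its arrows point to $S_i\cup\{A,B\}$.
Any other pair of twins lies on a single side, so $\mu(S)=\mu(S_1)+\mu(S_2)+1$.
By Lemma~\ref{lem:det},
\[
\Delta_i:=2^{-\mu(S_i)}\det M_{S_i}\geq 2,\qquad i=1,2.
\]

Given real numbers $n_A$ and $n_B$, the equations $r_C=0$ for $C\in S_1\cup S_2$ thus have a unique solution, in which
\[
n_P=\alpha\,n_A+\beta\,n_B,\qquad n_Q=\gamma\,n_A+\delta\,n_B
\]
for some constants $\alpha,\beta,\gamma,\delta$.
No entry of this solution exceeds $\max(|n_A|,|n_B|)$ in absolute value.
Otherwise, by the maximum principle, no arrow would leave the set of disks with the largest absolute value, although $S_1$ and $S_2$ are draining.
Consequently
\begin{equation}\label{eq:contraction}
|\alpha|+|\beta|\leq 1,\qquad |\gamma|+|\delta|\leq 1.
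\end{equation}
On this solution we have $x_1=(1+\alpha)n_A+(1+\beta)n_B$ and $x_3=(1+\gamma)n_A-(1-\delta)n_B$.
Since $r_A=x_1+x_3$ and $r_B=x_1-x_3$, taking the Schur complement of the blocks $M_{S_1}$ and $M_{S_2}$ yields
\[
\det M_S=2\,\det M_{S_1}\,\det M_{S_2}\,\bigl[(1+\alpha)(1-\delta)+(1+\beta)(1+\gamma)\bigr].
\]
In terms of the nonnegative numbers
\[
p_1=\Delta_1(1+\alpha),\qquad q_1=\Delta_1(1+\beta),\qquad p_2=\Delta_2(1+\gamma),\qquad q_2=\Delta_2(1-\delta),
\]
equation \eqref{eq:value} becomes
\begin{equation}\label{eq:final}
p_1q_2+q_1p_2=1.
\end{equation}

These four numbers are integers.
Indeed, $(1+\alpha)\det M_{S_1}$ is the determinant of the integer matrix with rows $(r_C)_{C\in S_1}$ and $x_1$ and with columns $S_1\cup\{A\}$.
It is divisible by $2^{\mu(S_1)}$, because the rows of twins are congruent modulo $2$.
The other three cases follow in the same way, using the column $B$ in place of $A$, or $S_2$ and $x_3$ in place of $S_1$ and $x_1$.

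By \eqref{eq:final}, one of the two products equals $1$ and the other equals $0$.
So for some $i$, one of $p_i,q_i$ is $0$ and the other is $1$.
But if one of $p_i,q_i$ vanishes, then \eqref{eq:contraction} forces the other to equal $\Delta_i\geq 2$.
This contradiction proves the theorem.
\end{proof}

\section{Two families on a chain of double edges}\label{sec:examples}

We finish by proving Proposition~\ref{prop:examples}.
The examples follow the pattern of the layered triangulations of lens spaces \cite{JR,Matveev}, but we describe and check them directly.

Both families have the same singular graph.
Its vertices are $v_1,\ldots,v_t$, there are two edges $a_i,b_i$ from $v_i$ to $v_{i+1}$ for $1\leq i<t$, and there are a loop $x$ at $v_1$ and a loop $y$ at $v_t$.
To the left and to the right of $v_i$ we have the closed walks
\[
L_1=x,\quad L_i=b_{i-1}^{-1}a_{i-1}\ \ (i>1),\qquad\qquad R_t=y,\quad R_i=a_ib_i^{-1}\ \ (i<t).
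\]
Let $u=b_1a_2b_3\cdots$ and $w=a_1b_2a_3\cdots$ be the two alternating paths from $v_1$ to $v_t$.

\subsection{Surfaces without embedded disks}

Attach $t+1$ disks along the walks
\[
D_i=L_iR_i\quad(1\leq i\leq t),\qquad\qquad H=x^2\,u\,y^{2(-1)^t}\,w^{-1}.
\]
At an interior vertex $v_i$, the walk $D_i$ uses the corners $a_{i-1}a_i$ and $b_{i-1}b_i$, the walk $H$ uses $a_{i-1}b_i$ and $b_{i-1}a_i$, and the walks $D_{i-1}$ and $D_{i+1}$ use $a_{i-1}b_{i-1}$ and $a_ib_i$.
If $t\geq 2$, then at $v_1$ the walk $D_1$ uses two opposite corners, $D_2$ uses $a_1b_1$ and $H$ uses the remaining three, and the situation at $v_t$ is similar.
For $t=1$ the walks are $xy$ and $x^2y^{-2}$, as in \ref{item:torsion}.
Every corner is used exactly once, so we obtain a cellular fake surface.
All its disks are pinched, since $D_i$ passes twice through $v_i$ and $H$ runs twice along $x$.

Contract the edges $a_i$, and set $g_0=x$, $g_t=y$ and $g_i=b_i^{-1}$ for $0<i<t$.
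The disk $D_i$ gives the relation $g_{i-1}g_i=1$, so the fundamental group is cyclic.
Writing it additively, with $z_i=(-1)^ig_i$, the relations become $z_0=z_1=\cdots=z_t$ and
\begin{equation}\label{eq:H}
2z_0+z_1+\cdots+z_{t-1}+2z_t=0.
\end{equation}
The group is therefore $\Z/(t+3)\Z$, which proves Proposition~\ref{prop:examples}(i).

\subsection{Contractible surfaces with one embedded disk}

Let $t=2k+1$ with $k\geq 1$, and replace the walks $D_k$ and $D_{k+1}$ by
\[
R_k\qquad\text{and}\qquad L_k\,a_k\,R_{k+1}\,b_k^{-1}.
\]
Together the two new walks use the same corners as the two old ones, so we again have a cellular fake surface with $t+1$ disks.
The disk bounded by $R_k$ is embedded.
The other new disk passes twice through $v_k$, and the remaining disks are pinched as before.

The new relations are $g_k=1$ and $g_{k-1}g_{k+1}g_k=1$, so the fundamental group is still cyclic.
We now have $z_i=z_0$ for $i<k$, $z_k=0$, and $z_i=-z_0$ for $i>k$.
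Relation \eqref{eq:H} reads $(k+1)z_0-(k+2)z_0=0$, so the group is trivial.
A simply connected $2$-complex with Euler characteristic $1$ is contractible, which proves Proposition~\ref{prop:examples}(ii).

\end{document}
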